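\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}

\title[Integrable systems: From regular to singular orbits]{Integrable systems on singular symplectic manifolds:\\ From regular to singular orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the action-angle theorem of Cardona and Miranda for folded symplectic manifolds in two directions. First, we prove it for every closed $2$-form whose top power vanishes to finite order $r$ along a compact regular orbit. The model is twisted by a group with at most $2^r$ elements. This bound is attained, and the theorem fails for forms which degenerate to infinite order. Second, on a co-orientable folding hypersurface we replace the regular torus by a compact non-degenerate orbit of arbitrary dimension and Williamson type. We obtain a smooth normal form which exhibits the system as a linear model folded along an invariant hypersurface. In both situations we classify the systems near the orbit.
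\end{abstract}
\maketitle

\section{Introduction}

This article studies integrable systems for closed $2$-forms $\omega$ on a manifold $M^{2n}$ which are symplectic only on a dense set. The simplest such forms are the \emph{folded symplectic forms}, for which $\omega^n$ vanishes to first order along a hypersurface $Z$. Where $\omega$ degenerates, the Hamiltonian vector fields of the system can be independent although the differentials of the integrals are not. The integrals then fail to define a fibration, and the classical construction of action-angle coordinates loses its starting point.

Cardona and Miranda \cite{CM} proved that near a compact regular orbit in $Z$ a folded integrable system still has the form $\omega=\sum dp_i\wedge d\theta_i$, with actions $p_i$ that are not coordinates. They also showed that, unlike in the $b$-symplectic case \cite{KMS,KM}, the system need not be a cotangent model. They left two problems for later work: degeneracies of $\omega$ of higher order, and singularities of the integrable system.

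Several other results are close to these problems. Zung \cite{Zung} obtained action-angle variables for arbitrary $2$-forms near a torus which is a regular level set of a complete family of first integrals. Hockensmith \cite{H}, extending the origami case \cite{CGP}, classified toric folded symplectic manifolds with co-orientable fold by their orbital moment maps, which are maps with fold singularities. In that setting all singular orbits are elliptic. Jiang, Ratiu and Zung \cite{JRZ} normalized a vector field together with a folded or multi-folded form near a point, mainly in the formal and analytic categories. Miranda and Planas \cite{MP} treated regular tori on $b^m$-symplectic manifolds and their desingularizations. As far as we know, no smooth normal form was available near hyperbolic or focus-focus orbits of the fold, nor near a regular orbit of a form of higher order without the assumption of a regular family of first integrals.

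We address both problems. If $\omega^n$ vanishes to \emph{any finite order} $r$ along a compact regular orbit, we show that the orbit has a neighborhood $(\T^n\times B^n)/\Gamma$, with $|\Gamma|\le 2^r$, on which
$$\omega=\sum_{i=1}^n dp_i\wedge d\theta_i+\beta ,$$
where $\beta$ is a closed form on $B^n$ (Theorem \ref{thm:aa}). No normal form for $\omega$ and no regularity of its degeneracy locus are assumed. Examples show that none of $\Gamma$, $\beta$ and the hypothesis $r<\infty$ can be dropped.

Our main result concerns a compact \emph{non-degenerate orbit of any dimension $m$ and any Williamson type} in a co-orientable folding hypersurface. On a finite cover of a neighborhood of the orbit, we linearize the singular foliation and bring the form to
$$\omega=d(t^2+h)\wedge d\theta_1+\sum_{i=2}^m dp_i\wedge d\theta_i+\sum_{j=1}^{n-m}dx_j\wedge dy_j ,$$
where $h$ is a first integral which does not depend on $t$ (Theorem \ref{thm:main}). Every such $h$ occurs, and the domain $\{p_1\ge h\}$ in the symplectic linear model is a complete invariant (Theorem \ref{thm:class}). The case $m=n$ is a sharp form of the theorem of \cite{CM}, and it determines exactly when a cotangent model exists (Corollary \ref{cor:folded}).

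The first theorem rests on the fact that a map germ with non-flat Jacobian has only finitely many symmetries. The second uses the symplectic linearization theorem of Eliasson and Miranda--Zung \cite{E,MZ} as an input. To be able to apply it we construct a defining function of $Z$ which is a first integral. This is delicate in the presence of hyperbolic components, because smooth first integrals are then not functions of the given integrals.

\textbf{Organization of this article:} Section 2 recalls folded forms and linear models. Section 3 defines non-degenerate orbits on the fold and attaches symplectic systems to them. Section 4 collects examples which delimit the results. Section 5 proves the action-angle theorem for singularities of finite order. Section 6 contains the normal form near singular orbits, and Section 7 the corresponding classification.

\section{Preliminaries}

All objects are smooth and $\T=\R/\Z$. Statements near a compact orbit are statements about germs, and we shrink neighborhoods without further mention. A function is \emph{flat} on a set if it vanishes there together with all its derivatives.

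\subsection{Basics on folded symplectic manifolds}
We call a closed $2$-form $\omega$ on $M^{2n}$ \textbf{singular symplectic} if $\omega^n\neq0$ on a dense set. It is \textbf{folded} if $\omega^n$ vanishes transversally along a hypersurface $i:Z\hookrightarrow M$ and $i^*\omega$ has rank $2n-2$. In that case $V=\ker\omega|_Z$ has rank two, and $L=V\cap TZ$ is the \emph{null line bundle}. By Martinet's theorem \cite{Ma}, each point of $Z$ has coordinates $(t,\vartheta,w)$, $w\in\R^{2n-2}$, in which
\begin{equation}\label{eq:martinet}
\omega=d(t^2)\wedge d\vartheta+\sum_{j=1}^{n-1}dw_{2j-1}\wedge dw_{2j}.
\end{equation}

\subsection{Basics on linear models}
Consider $\T^m\times B^m\times B^{2(n-m)}$ with coordinates $(\theta,p,z)$, $z=(x,y)$, and symplectic form $\sum dp_i\wedge d\theta_i+\omega_0$, where $\omega_0=\sum dx_j\wedge dy_j$. A \emph{Williamson type} is a list $q=(q_1,\dots,q_{n-m})$ made of
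\begin{itemize}
\item elliptic components $q_j=x_j^2+y_j^2$,
\item hyperbolic components $q_j=x_jy_j$,
\item focus-focus pairs $q_j=x_jy_{j+1}-x_{j+1}y_j$, \ $q_{j+1}=x_jy_j+x_{j+1}y_{j+1}$.
\end{itemize}
Let $Y_j$ be the Hamiltonian vector field of $q_j$ for $\omega_0$. A function is \textbf{invariant} if it is killed by all the $\partial_{\theta_i}$ and $Y_j$. A \emph{twisting group} is a finite group $\Gamma$ acting freely and componentwise: by translations on $\T^m$, trivially on $B^m$, and on $z$ by linear maps preserving $\omega_0$ and $q$. The quotient by $\Gamma$, with the integrals $(p,q)$, is a \textbf{linear model}.

\begin{theorem}[{Eliasson, Miranda--Zung \cite[Theorem 2.1]{MZ}}]\label{thm:MZ}
Let $O$ be a compact non-degenerate orbit of dimension $m$ of an integrable system on a symplectic manifold. Then a neighborhood of $O$ is symplectomorphic to a neighborhood of $\{p=z=0\}$ in a linear model, by a map which sends $O$ to this torus and the integrals to invariant functions.
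\end{theorem}

Let $\cH$ be the set of hyperbolic indices. For $D\subset\cH$ write $q_D=(q_j)_{j\in D}$, and for $\epsilon\in\{\pm1\}^{\cH}$ let $\Omega_\epsilon=\{\epsilon_jx_j\ge0 \text{ for all } j\in\cH\}$. The next lemma is well known (compare \cite{CV,MV}). In it $p$ is merely a parameter, so the number of variables $p_i$ need not equal the number of angles.

\begin{lemma}\label{lem:inv}
To each invariant function $g$ defined near $\{p=z=0\}$ one can associate smooth germs $g_\epsilon$ of the variables $(p,q)$ such that:
\begin{enumerate}
\item $g=g_\epsilon(p,q)$ on $\Omega_\epsilon$;
\item if $\epsilon$ and $\epsilon'$ agree outside $D$, then $g_\epsilon-g_{\epsilon'}$ is flat on $\{q_D=0\}$;
\item if $g$ is flat on $\{q_D=0\}$, then so is $g_\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a small $a>0$. The flows of the $Y_j$ move a generic point of $\Omega_\epsilon$ near the origin, within the domain of $g$, to the following slice: $y_j=0$ in elliptic blocks, $x_j=\epsilon_ja$ in hyperbolic blocks, and $(x_j,x_{j+1})=(a,0)$ in focus-focus blocks. On this slice the non-elliptic $q_j$ are linear coordinates, and $g$ is even in each elliptic $x_j$. Whitney's theorem on even functions \cite{W1} gives a smooth $g_\epsilon$ on the set $\mathcal Q$ where the elliptic $q_j$ are non-negative. Then (1) holds by continuity.

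The functions $g$ and $g_\epsilon(p,q)$ have the same Taylor series at every point of $\Omega_\epsilon$. Consider the points of $\Omega_\epsilon$ with $x_D=0$ at which $(p,q)$ is a submersion. They also lie in $\Omega_{\epsilon'}$, and their images are dense in $\{q_D=0\}\cap\mathcal Q$ near $0$. This proves (2) and (3) on $\mathcal Q$. Finally, extend $g_\epsilon$ beyond $\mathcal Q$ by Seeley's linear reflection operator \cite{S} in each elliptic variable. This operator preserves flatness on $\{q_D=0\}$.
\end{proof}

\section{Hamiltonian dynamics near the critical set}

Let $\omega$ be singular symplectic. A function $f$ is \emph{Hamiltonian} if $\iota_{X_f}\omega=-df$ for some smooth vector field $X_f$, which is then unique. For a folded form, the Hamiltonian functions are the folded functions of \cite{CM}. In the chart \eqref{eq:martinet} they are the functions $f=f^0(w)+t^2u$, and
\begin{equation}\label{eq:XonZ}
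X_f|_Z=u\,\partial_\vartheta+X_{f^0}.
\end{equation}
If $t$ is any defining function of $Z$, then $X_{t^2}$ spans $L$. The resulting orientation of $L$ does not depend on $t$.

\begin{defi}
An \textbf{integrable system} is a tuple $F=(f_1,\dots,f_n)$ of Hamiltonian functions whose vector fields $X_1,\dots,X_n$ satisfy $\omega(X_i,X_j)=0$ and are independent on a dense set. For folded forms we also ask, as in \cite{CM}, that they be independent on a dense subset of $Z$. A \textbf{first integral} is a local function killed by all the $X_i$. Two systems are \textbf{equivalent} near orbits $O$ and $O'$ if some germ of diffeomorphism $(M,O)\to(M',O')$ matches the $2$-forms and the sheaves of first integrals.
\end{defi}

The $X_i$ commute, so they generate a local $\R^n$-action which preserves $\omega$. An orbit is \emph{regular} if it has dimension $n$. We always take $F(O)=0$. Note that the sheaf of first integrals is determined by the span of the $X_i$ on any dense open set.

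Now let $\omega$ be folded, let $O\subset Z$ be an orbit of dimension $m$, and let $o\in O$. The isotropy algebra $\mathfrak h\subset\R^n$ of $o$ has dimension $n-m$. It acts on the symplectic vector space $W=(T_oO)^\omega/(T_oO+V_o)$. We use the same definition as in the symplectic case.

\begin{defi}
The orbit $O$ is \textbf{non-degenerate} if $\mathfrak h$ maps isomorphically onto a Cartan subalgebra of $\mathfrak{sp}(W)$. The type of this subalgebra is the Williamson type of $O$.
\end{defi}

The dimension of $W$ is $2(n-m)$ if $L_o\subset T_oO$, and $2(n-m-1)$ otherwise. Hence regular orbits are non-degenerate, and non-degenerate orbits are tangent to $L$. For a non-degenerate $O$, a linear change of the $f_j$ arranges that along $O$
\begin{equation}\label{eq:basis}
X_1\in L,\qquad X_1\wedge\dots\wedge X_m\ne0,\qquad X_{m+1}=\dots=X_n=0 .
\end{equation}
By \eqref{eq:XonZ}, the functions $f_j^0$ commute on the local leaf space $Z/L$. Non-degeneracy of $O$ says that $(f_2^0,\dots,f_n^0)$ has there a non-degenerate point of rank $m-1$. In particular $df_2^0\wedge\dots\wedge df_n^0$ is not flat at that point, so it is non-zero almost everywhere nearby.

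Suppose moreover that $O$ is compact. It is then a torus, and it carries a translation-invariant $1$-form which takes the value $1$ on $X_1$. Pulling this form back by a retraction, we obtain near $O$ a closed $1$-form $\alpha$ which does not vanish on $L$. It allows us to make the system symplectic in two ways. The first is the usual coisotropic embedding of $Z$, which also underlies the unfolding of \cite{CGW}.

\begin{lemma}\label{lem:desing}
Let $O\subset Z$ be compact and non-degenerate. Each of the following is an integrable system on a symplectic manifold near $O$, having $O$ as a non-degenerate orbit of the same Williamson type.
\begin{enumerate}
\item[(a)] The functions $(s,f_2|_Z,\dots,f_n|_Z)$ on $(Z\times\R,\ i^*\omega+ds\wedge i^*\alpha)$. The function $f_1|_Z$ is a first integral of this system.
\item[(b)] The functions $(t,f_2,\dots,f_n)$ on $(M,\ \tilde\omega=\omega+dt\wedge\alpha)$, provided that $t$ is a defining function of $Z$ and a first integral of $F$. This system has the same first integrals as $F$.
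\end{enumerate}
\end{lemma}

\begin{proof}
Both forms are symplectic along $O$ because $(i^*\omega)^{n-1}\wedge i^*\alpha\ne0$. In both cases, reduction by the first function at level zero gives $(f_2^0,\dots,f_n^0)$ on $Z/L$. So once the functions are known to commute, $O$ is a non-degenerate orbit of the stated type. The wedge product of their differentials is not flat along $O$, so it is non-zero almost everywhere.

In (a), every level of $s$ has characteristic line field $L$. The $f_j|_Z$, for $1\le j\le n$, are constant along $L$, and their brackets are those of the $f_j^0$. Hence they commute with $s$ and with each other.

In (b), on a dense open set the $X_j$ span the common kernel of $dt,df_2,\dots,df_n$. This $n$-plane is isotropic for $\omega$ and killed by $dt$, so it is Lagrangian for $\tilde\omega$. Thus the functions commute, and their Hamiltonian vector fields span the same plane.
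\end{proof}

\section{Motivating examples}

\subsection{Twisted tori}\label{ex:mobius}
Divide $\T\times\R$ by $(\theta,t)\mapsto(\theta+\frac12,-t)$, and take $\omega=d(t^2)\wedge d\theta$ and $f=t^2$. The core of this M\"obius band is a regular orbit with no product neighborhood. So the product statement in \cite{CM} presupposes that $Z$ is co-orientable. In a product of $r$ such bands, $\omega^r$ vanishes to order $r$ along the central torus, and the holonomy group of this torus has $2^r$ elements.

\subsection{A flat form without action-angle coordinates}\label{ex:flat}
Divide $\R\times\T\times\R^2$ by $(s,\theta,x,y)\mapsto(s+1,\theta,x,y+x)$. Put
$$f_1=x,\qquad f_2=e^{-1/x^2}\sin(2\pi y/x),\qquad \omega=df_1\wedge ds+df_2\wedge d\theta,$$
with $f_2=0$ on $\{x=0\}$. The form is singular symplectic, with $X_1=\partial_s$ and $X_2=\partial_\theta$. The regular orbit $\{x=y=0\}$ is compact, but every orbit with $x\neq0$ is non-compact.

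\subsection{A magnetic term}\label{ex:magnetic}
On $\T^2\times\R^2$ take $F=(x^2,y^2)$ and
$$\omega=d(x^2)\wedge d\theta_1+d(y^2)\wedge d\theta_2+dx\wedge dy.$$
Along the regular orbit $\{x=y=0\}$ the differentials of the actions vanish, but $\omega$ does not. Hence $\omega$ cannot be written as $\sum dp_i\wedge d\theta_i$ in any action-angle chart.

\subsection{Hyperbolic orbits have moduli}
On $\T\times\R^3$ take $F=(t^2,xy)$ and $\omega=d(t^2+a\,xy)\wedge d\theta+dx\wedge dy$. The circle $\{t=x=y=0\}$ is a non-degenerate hyperbolic orbit. It is also a closed leaf of $L$, with multipliers $e^{\pm a}$. So $|a|$ is an invariant, whereas the models of Theorem \ref{thm:MZ} have no continuous parameters.

\subsection{A degenerate orbit which does not unfold}\label{ex:cusp}
For $\omega=d(t^2)\wedge d\theta+dx\wedge dy$, consider the systems $(t^2,\,y^2+x^3)$ and $(t^2,\,y^2+x^3+t^3x)$. Their Hamiltonian vector fields agree along $Z$. The first system has singular orbits on both sides of $Z$, and the second only on one side. So they are not equivalent near $\{t=x=y=0\}$, and the second is not the pullback of a symplectic system by a fold map.

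\section{Action-angle coordinates for singularities of finite order}

\subsection{Topology of the integrable system}
The holonomy of a regular orbit preserves the restriction of $F$ to a transversal. The following lemma controls it.

\begin{lemma}\label{lem:finite}
Let $F:(\R^n,0)\to(\R^n,0)$ be a smooth germ whose Jacobian $J=\det dF$ vanishes to finite order $r$ at $0$. Then the group $G$ of germs of diffeomorphisms $g$ of $(\R^n,0)$ with $F\circ g=F$ has at most $2^r$ elements.
\end{lemma}

\begin{proof}
We may assume $r\geq1$. First we show that if $g\in G$ and $g(b)=b+O(|b|^{r+1})$, then $g=\mathrm{id}$. We have
$$0=F(g(b))-F(b)=A(b)\,(g(b)-b),\qquad A(b)=\int_0^1dF\big(b+s(g(b)-b)\big)\,ds .$$
Since $\det A=J+O(|b|^{r+1})$, some derivative of order $r$ of $\det A$ is non-zero near $0$. Hence $\det A\neq0$ on a dense set, and $g=\mathrm{id}$.

Next let $\bar G$ be the group of $2r$-jets of diffeomorphisms which preserve the $2r$-jet of $F$. It is a real algebraic group, so it has finitely many connected components \cite{W2}. An element of its Lie algebra is the jet of a vector field $v$ with $dF(v)=O(|b|^{2r+1})$. Cramer's rule gives $Jv=O(|b|^{2r+1})$, and therefore $v=O(|b|^{r+1})$. So the identity component of $\bar G$ consists of jets of the form $b+O(|b|^{r+1})$. By the first paragraph $G$ injects into $\pi_0(\bar G)$, and $G$ is finite.

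The bound follows from a classical degree count in invariant theory. By Bochner's theorem we may assume $G\subset O(n)$. The homogeneous terms of the Taylor series of the $f_i$ are then $G$-invariant. Expanding $J$ multilinearly, we find $G$-invariant homogeneous polynomials $u_1,\dots,u_n$, of degrees $d_i\ge1$, with non-zero Jacobian and with $\sum(d_i-1)=r$. The $G$-orbit of a generic point consists of $|G|$ non-degenerate solutions of a system $u=c$. B\'ezout's theorem gives $|G|\le\prod d_i\le\prod2^{d_i-1}=2^r$.
\end{proof}

\subsection{The action-angle theorem and its proof}

\begin{theorem}\label{thm:aa}
Let $F$ be an integrable system on a singular symplectic manifold $(M^{2n},\omega)$. Let $O$ be a compact regular orbit along which $\omega^n$ vanishes to finite order $r\ge0$. Then there are a subgroup $\Gamma\subset\T^n$ with $|\Gamma|\le2^r$, a faithful orthogonal action of $\Gamma$ on a ball $B^n$, and an identification of a neighborhood of $O$ with $(\T^n\times B^n)/\Gamma$, such that the orbits are the images of the tori $\T^n\times\{b\}$, with $O$ given by $b=0$, and
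\begin{equation}\label{eq:aa}
\omega=\sum_{i=1}^ndp_i\wedge d\theta_i+\beta .
\end{equation}
The functions $f_i$, $p_i$ and the closed $2$-form $\beta$ come from $B^n$ and are $\Gamma$-invariant, and $p(0)=0$. Moreover:
\begin{enumerate}
\item[(a)] If $dF$ has rank at least $n-1$ along $O$, then $|\Gamma|\le2$ and one can take $\beta=0$.
\item[(b)] The systems given by $(\Gamma,p,\beta)$ and $(\Gamma',p',\beta')$ are equivalent if and only if there are $A\in GL(n,\Z)$ with $A\Gamma=\Gamma'$, a germ of diffeomorphism $\phi$ of $(B^n,0)$ with $\phi(\gamma\cdot b)=(A\gamma)\cdot\phi(b)$, and $\Gamma$-invariant functions $a_i$ on $B^n$, such that
$$p=A^{T}(p'\circ\phi),\qquad \beta=\phi^*\beta'+\sum dp_i\wedge da_i .$$
\end{enumerate}
\end{theorem}

By \S\ref{ex:mobius} the bound $2^r$ is attained. By \S\ref{ex:flat} the hypothesis $r<\infty$ is needed, and by \S\ref{ex:magnetic} so is the term $\beta$. When the orbits are the fibers of a submersion, formula \eqref{eq:aa} is due to Zung \cite{Zung}.

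\begin{proof}
Write $O=\R^n/\Lambda$, and let $B$ be a small $n$-disk transverse to $O$. Since $df_i(X_j)=0$, we have
$$\iota_{X_n}\cdots\iota_{X_1}\omega^n=\pm n!\,df_1\wedge\dots\wedge df_n .$$
The flows preserve $\omega^n$, so the Jacobian of $F|_B$ vanishes exactly to order $r$. The holonomy group of the leaf $O$ of the orbit foliation preserves $F|_B$. By Lemma \ref{lem:finite} it is a finite group $\Gamma=\Lambda/\Lambda_0$ with $|\Gamma|\le 2^r$. By Reeb's local stability theorem, a neighborhood of $O$ is $(\R^n/\Lambda_0\times B)/\Gamma$, and the lifted leaves are the fibers over $B$.

We now uniformize the periods as in \cite{LMV,CM}. The lifted $\R^n$-action is transitive on each fiber. The implicit function theorem gives a smooth basis $\lambda_1(b),\dots,\lambda_n(b)$ of the period lattice of the fiber over $b$. The deck group commutes with the action, so the lattices at $b$ and $\gamma\cdot b$ coincide. The bases $\lambda_i(\gamma\cdot b)$ and $\lambda_i(b)$ agree at $b=0$, hence everywhere. So the commuting $1$-periodic vector fields $T_i=\sum_j\lambda_i^jX_j$ descend, and they generate an action of $\T^n$ near $O$. Its stabilizer at a point of $O$ is $\Lambda/\Lambda_0$, acting on the slice by holonomy. The slice theorem gives the model $(\T^n\times B^n)/\Gamma$, with $T_i=\partial_{\theta_i}$.

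The form $\iota_{T_i}\omega=-\sum_j\lambda_i^jdf_j$ comes from $B^n$, so $\cL_{T_i}\cL_{T_i}\omega=0$. The time-$s$ flow of $T_i$ therefore pulls $\omega$ back to $\omega+s\cL_{T_i}\omega$, and periodicity forces $\cL_{T_i}\omega=0$. Thus $\iota_{T_i}\omega=-dp_i$ for a $\Gamma$-invariant function $p_i$ on $B^n$ with $p_i(0)=0$. The closed form $\beta=\omega-\sum dp_i\wedge d\theta_i$ is killed by contraction with every $T_i$, so it comes from $B^n$.

(a) The maps $dp$ and $dF$ have the same rank. After renumbering, we can complete $p_2,\dots,p_n$ to coordinates on $B^n$ by a function $t$ on which $\Gamma$ acts by a sign. Faithfulness gives $|\Gamma|\le2$. Write $\beta=d\eta$ with $\eta$ a $\Gamma$-invariant $1$-form, and let $S=\int_0^t\eta(\partial_t)\,dt$. Then $\eta-dS=\sum_{i\ge2}a_i\,dp_i$ with $\Gamma$-invariant $a_i$. Replacing $\theta_i$ by $\theta_i-a_i$ for $i\geq2$ removes $\beta$.

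(b) Given $(A,\phi,a)$, the map $(\theta,b)\mapsto(A(\theta+a(b)),\phi(b))$ induces an equivalence. Conversely, an equivalence preserves the orbit foliation. So it lifts to the holonomy covers $\T^n\times B^n$, where it covers some $\phi$ and acts on first homology by some $A$. The number $p_i(b)$ is the $\omega$-area of a cylinder joining the $i$-th basic cycles of the tori over $0$ and over $b$. Hence $p=A^T(p'\circ\phi)$. By uniqueness of Hamiltonian vector fields the lift intertwines the torus actions through $A$, so it has the form above. It conjugates the deck groups, which gives the conditions involving $\Gamma$. Pulling back \eqref{eq:aa} gives the formula for $\beta$.
\end{proof}

\subsection{The folded case and cotangent models}

\begin{corollary}\label{cor:folded}
Let $\omega$ be folded, and let $O\subset Z$ be a compact regular orbit. Then in Theorem \ref{thm:aa} there are coordinates $(t,p_2,\dots,p_n)$ on $B^n$ with
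$$\beta=0,\qquad p_1=t^2+h(p_2,\dots,p_n).$$
The group $\Gamma$ is trivial if $Z$ is co-orientable along $O$. Otherwise it is $\Z_2$, acting by $t\mapsto-t$. The germ at $0$ of the domain $\Delta=\{p_1\ge h\}\subset\R^n$, together with $\Gamma\subset\T^n$, is a complete invariant up to the action of $GL(n,\Z)$.

The system is equivalent to the folded cotangent model of \cite{CM}, namely $h=0$ and $\Gamma=\{0\}$, if and only if $Z$ is co-orientable along $O$ and all leaves of $L$ near $O$ are closed.
\end{corollary}

In the co-orientable case, once the torus action is known, this description by a fold map is essentially contained in \cite{H}.

\begin{proof}
Here $r=1$, so $dF$ has rank $n-1$ along $O$. In the coordinates of part (a), $Z=\{\partial_tp_1=0\}$. The plane $V$ is spanned by $\partial_t$ and a vector tangent to the tori. Since $V\not\subset TZ$, we get $\partial_t^2p_1\neq0$. The Morse lemma with parameters gives the stated form of $p_1$, after changing the sign of $(\theta_1,p_1)$ if needed. If $\Gamma=\Z_2$, then $p_1$ is even in $t$, and the new coordinate can be taken odd.

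The domain $\Delta$ is the image of $p$, so it is an invariant by (b). Conversely, a linear map between two such domains multiplies $p_1-h$ by a positive function $u$. It therefore lifts, by $t\mapsto t\sqrt u$, to a map $\phi$ as in (b).

Finally, $L$ is spanned by $\partial_{\theta_1}-\sum_{i\geq 2}(\partial_{p_i}h)\,\partial_{\theta_i}$. All its leaves are closed if and only if $dh$ takes only rational values, that is, if and only if $h$ is linear with rational coefficients. This means that $\Delta$ is $GL(n,\Z)$-equivalent to $\{p_1\ge0\}$.
\end{proof}

\section{Normal forms near singular orbits of the fold}

In this section $\omega$ is folded, $O\subset Z$ is a compact non-degenerate orbit of dimension $m$, and $Z$ is co-orientable along $O$. The last condition always holds if $M$ is orientable. From now on we write $p'=(p_2,\dots,p_m)$ and $\theta'=(\theta_2,\dots,\theta_m)$.

\subsection{A defining function which is a first integral}

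\begin{prop}\label{prop:defining}
Near $O$, the hypersurface $Z$ has a defining function which is a first integral of $F$.
\end{prop}

The idea is to extend $f_1|_Z$ to a first integral in a second way and to subtract the two extensions. On each $\Omega_\epsilon$ this is easy. We patch the results by cutting off flat functions at polynomial scales, a familiar device in the theory of ideals of smooth functions \cite{T}.

\begin{proof}
\emph{Step 1: one orthant at a time.} Assume \eqref{eq:basis}. Identify a neighborhood of $O$ with $Z\times(-\varepsilon,\varepsilon)$, with last coordinate $t$, so that $\partial_t\in V$ along $Z$. Every Hamiltonian function then satisfies $f=f|_Z+O(t^2)$.

Apply Theorem \ref{thm:MZ} to the system of Lemma \ref{lem:desing}(a). In the linear model, $s$ is an invariant function with $ds\ne0$. After renumbering, $\partial s/\partial p_1\neq0$. So a finite cover of $Z=\{s=0\}$ has coordinates $(\theta,p',z)$, in which all the $f_j|_Z$ are invariant. We extend these coordinates to the corresponding cover of $Z\times(-\varepsilon,\varepsilon)$, independently of $t$, and we work on this cover.

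Put $I=(p',q)$. By Lemma \ref{lem:inv},
$$(f_2,\dots,f_n)=G_\epsilon(I),\qquad f_1=H_\epsilon(I)\qquad\text{on }Z\cap\Omega_\epsilon,$$
and the Taylor series of $G_\epsilon$ and $H_\epsilon$ at $0$ do not depend on $\epsilon$. Along $O$ we have $df_j=0$ for $j=1$ and for $j>m$. By \eqref{eq:basis} and non-degeneracy, the matrices $\partial(f_2,\dots,f_m)/\partial p'$ and $\partial(f_{m+1},\dots,f_n)/\partial q$ are invertible at $0$. So $G_\epsilon$ is a local diffeomorphism. Subtracting from $f_1$ a linear combination of $f_{m+1},\dots,f_n$, which does not affect \eqref{eq:basis}, we arrange $dH_\epsilon(0)=0$. Since $X_1\ne0$ and $df_1=0$ along $O$, formula \eqref{eq:XonZ} gives $\partial_t^2f_1\neq0$ there. We may assume $\partial_t^2f_1>0$.

Define
$$Q^\epsilon=G_\epsilon^{-1}(f_2,\dots,f_n),\qquad\sigma^\epsilon=f_1-H_\epsilon(Q^\epsilon).$$
These are smooth functions of $F$. They satisfy $Q^\epsilon=I$ and $\sigma^\epsilon=0$ on $Z\cap\Omega_\epsilon$, and $\partial_t^2\sigma^\epsilon>0$ along $O$. We write $Q_j$ for the component of $Q^\epsilon$ corresponding to $q_j$.

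\emph{Step 2: patching.} Let $\cA$ be the space of smooth functions which, away from the walls $\{x_j=0\}$, $j\in\cH$, are locally smooth functions of $F$. By continuity, each $\rho\in\cA$ is a first integral, $\partial_t\rho$ vanishes on $Z$, and $\rho|_Z$ is invariant. For $D\subset\cH$ let $\Sigma_D=Z\cap\{q_D=0\}$.

\smallskip
\noindent\textbf{Claim.} \emph{Let $D\subsetneq\cH$ and $E=\cH\setminus D$. Suppose that $\rho\in\cA$ and that $\rho|_Z$ is flat on $\Sigma_{D\cup\{j\}}$ for every $j\in E$. Then there is $g\in\cA$, flat on $\{q_j=0\}$ for every $j\in E$, such that $(\rho-g)|_Z$ is flat on $\Sigma_D$.}
\smallskip

Fix $\eta\in\{\pm1\}^E$, and let $\Omega_\eta=\{\eta_jx_j\ge0\text{ for all }j\in E\}$. Extend $\eta$ to $\epsilon$ by $+1$ on $D$, and put $Q=Q^\epsilon$, $\sigma=\sigma^\epsilon$ and $R=(\rho|_Z)_\epsilon$. By Lemma \ref{lem:inv}(2),
\begin{equation}\label{eq:flat}
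Q-I,\quad\sigma,\quad\rho-R(I)\quad\text{are } O(|q_D|^\infty)\text{ on }Z\cap\Omega_\eta .
\end{equation}
If $D=\emptyset$ this means that they vanish. On $\Omega_\eta$ it follows that
$$|Q-I|\le C(t^2+|q_D|^2),\qquad t^2\le C(|\sigma|+|q_D|^2),$$
where the second inequality uses $\partial_t^2\sigma>0$. Put $\nu=(|Q_D|^2+\sigma^2)^{1/2}$. Near $O$ these inequalities give $t^2+|q_D|\le C\nu$, and hence
\begin{equation}\label{eq:nu}
|Q-I|\le C\nu\qquad\text{on }\Omega_\eta .
\end{equation}

Let $\delta=\prod_{j\in E}Q_j$. Choose a cutoff $\chi$ equal to $1$ near $0$ and to $0$ on $[1,\infty)$. Regarding $(Q,\sigma)$ as independent variables, define
$$\Phi(Q,\sigma)=R(Q)\,\chi(\nu^2/\delta^4)\quad\text{if }\delta\ne0,\qquad\Phi(Q,\sigma)=0\quad\text{if }\delta=0 .$$
By Lemma \ref{lem:inv}(3), $R$ is flat on each subspace $\{Q_D=0,\ Q_j=0\}$, $j\in E$. Where $\nu\le\delta^2$, the point $Q$ lies within $C|\delta|^{1/|E|}$ of one of these subspaces. So all derivatives of $R$ are $O(|\delta|^\infty)$ there, while each derivative of the cutoff factor is bounded by a negative power of $|\delta|$. Therefore $\Phi$ is smooth, and flat on $\{\delta=0\}$.

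Consider a point of $\Omega_\eta$ near $O$ with $q_j=0$ for some $j\in E$. By \eqref{eq:nu}, $|\delta|\le|Q_j|\le C\nu$ at this point. As $\delta$ is small, either $\delta=0$ or $\nu>\delta^2$. In both cases the composite $\Phi(Q,\sigma)$ is flat at the point. In particular it is flat on the boundary of $\Omega_\eta$. So the function $g_\eta$, equal to $\Phi(Q,\sigma)$ on $\Omega_\eta$ and to $0$ elsewhere, is smooth. It belongs to $\cA$ and is flat on $\{q_j=0\}$ for every $j\in E$. Put $g=\sum_\eta g_\eta$.

Now take a point of $\Sigma_D$ with $q_j\ne0$ for all $j\in E$. It is interior to exactly one $\Omega_\eta$. By \eqref{eq:flat} we have $\nu=0$ and $\delta\neq0$ at this point, so $g=R(Q)$ nearby. By \eqref{eq:flat} again, $(\rho-g)|_Z=O(|q_D|^\infty)$ nearby. Such points are dense in $\Sigma_D$, and the claim follows.

\emph{Step 3: conclusion.} Start with $\rho=\sigma^\epsilon$ for any $\epsilon$. By Lemma \ref{lem:inv}(2), $\rho|_Z$ is flat on $\Sigma_{\cH}$. Run through the proper subsets $D\subset\cH$ in order of decreasing cardinality, each time replacing $\rho$ by $\rho-g$. Every set $D'$ treated before $D$ contains some $j\notin D$, so flatness on $\Sigma_{D'}$ is kept. Each $g$ is flat along $O$, so the inequality $\partial_t^2\rho>0$ along $O$ is kept too. Since $\Sigma_\emptyset=Z$, we end with a first integral $\rho=t^2u$, where $u>0$.

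Summing over the deck group, we obtain a first integral of the same form on a neighborhood of $O$ in $M$. Then $t\sqrt u$ is a defining function of $Z$. It is a first integral off $Z$, and hence everywhere.
\end{proof}

\subsection{The normal form theorem and its proof}

\begin{theorem}\label{thm:main}
Let $F$ be an integrable system on a folded symplectic manifold $(M^{2n},\omega)$. Let $O\subset Z$ be a compact non-degenerate orbit of dimension $m$ and Williamson type $q$, along which $Z$ is co-orientable. Then a neighborhood of $O$ can be identified with $(\T^m\times B^m\times B^{2(n-m)})/\Gamma$, for a twisting group $\Gamma$ and with coordinates $(\theta;t,p';z)$, in such a way that:
\begin{enumerate}
\item $Z=\{t=0\}$ and $O=\{t=p'=z=0\}$;
\item the first integrals of $F$, and in particular the $f_i$, are the functions killed by all the $\partial_{\theta_i}$ and $Y_j$;
\item for some invariant and $\Gamma$-invariant function $h(p',z)$ with $h(0)=0$,
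\begin{equation}\label{eq:main}
\omega=d(t^2+h)\wedge d\theta_1+\sum_{i=2}^mdp_i\wedge d\theta_i+\omega_0 .
\end{equation}
\end{enumerate}
Conversely, for every such $\Gamma$ and $h$, the form \eqref{eq:main} is folded, and $(t^2+h,p',q)$ is an integrable system for which $O$ is non-degenerate.
\end{theorem}

Thus the system is equivalent to the pullback of a linear model by the fold map $p_1=t^2+h$, whose image is the domain $\{p_1\ge h\}$. If there are no hyperbolic components, $h$ is a smooth function of $(p',q)$ by Lemma \ref{lem:inv}.

\begin{proof}
The converse is immediate: the Hamiltonian vector fields of $t^2+h$, $p_i$ and $q_j$ are $\partial_{\theta_1}$, $\partial_{\theta_i}$ and $Y_j$.

\emph{Step 1: linearizing the foliation.} Let $t$ be the defining function of Proposition \ref{prop:defining}. Apply Theorem \ref{thm:MZ} to the system of Lemma \ref{lem:desing}(b). On a finite cover we get $\tilde\omega=\sum d\tilde p_i\wedge d\theta_i+\omega_0$, and the first integrals of $F$ are the invariant functions. Write $\alpha=\sum c_i\,d\theta_i+d\kappa$ with constants $c_i$. Each element of $\Gamma$ changes $\kappa$ by a constant, which is zero because $\Gamma$ is finite.

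Put $p_i=\tilde p_i-c_it$. After renumbering, $\partial t/\partial\tilde p_1\ne0$. Then $(\theta,t,p',z)$ are coordinates, in which $\partial_{\theta_i}$, $Y_j$ and the action of $\Gamma$ keep their standard expressions. We have
\begin{equation}\label{eq:step1}
\omega=\sum_{i=1}^mdp_i\wedge d\theta_i+\omega_0-dt\wedge d\kappa ,
\end{equation}
where $p_1=p_1(t,p',z)$ is invariant. It remains to remove the last term without changing the foliation.

\emph{Step 2: the restriction of $\kappa$ to $Z$.} Denote $\tilde\omega$-Hamiltonian vector fields by $\tilde X$, and put $\xi=\tilde X_t$. From $\omega=\tilde\omega-dt\wedge\alpha$ we get
\begin{equation}\label{eq:xi}
\iota_\xi\omega=-(1-\alpha(\xi))\,dt,\qquad\omega^n=(1-\alpha(\xi))\,\tilde\omega^n .
\end{equation}
Since $\omega$ is folded, $1-\alpha(\xi)=tv_0$ with $v_0$ nowhere zero. Since $X_j(t)=0$, we also have $X_j=\tilde X_{f_j}+\alpha(X_j)\xi$. Applying $\alpha$ to this identity, we find that on $Z$
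$$\alpha(\xi)=1,\qquad\alpha(\tilde X_{f_j})=\alpha(X_j)(1-\alpha(\xi))=0 .$$

Near each point of a dense subset of $Z$, any invariant function $g$ can be written as $G(t,f_2,\dots,f_n)$. There $\alpha(\tilde X_g)=(\partial_tG)(0,f_2,\dots,f_n)$ on $Z$. Hence $\alpha(\tilde X_g)|_Z$ is invariant. Let $\kappa_0=\kappa|_Z$. Taking $g=\tilde p_i$, we see that $\partial_{\theta_i}\kappa_0$ does not depend on $\theta$, so it is zero. Taking $g=q_j$, we conclude that
\begin{equation}\label{eq:kappa}
\kappa_0=\kappa_0(p',z),\qquad\text{and each }Y_j(\kappa_0)\text{ is invariant.}
\end{equation}
Write $\kappa=\kappa_0(p',z)+t\kappa_1$. Both $\kappa_0$ and $\kappa_1$ are $\Gamma$-invariant.

\emph{Step 3: removing $\kappa_1$.} We use Moser's path method. For $\lambda\in[0,1]$ let
$$\alpha_\lambda=\alpha-\lambda\,d(t\kappa_1),\qquad\omega^{(\lambda)}=\tilde\omega-dt\wedge\alpha_\lambda=\omega+\lambda t\,dt\wedge d\kappa_1 .$$
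As in \eqref{eq:xi}, $\iota_\xi\omega^{(\lambda)}=-tv_\lambda\,dt$, where $v_\lambda=v_0+\lambda\,\xi(\kappa_1)$.

We check that $v_\lambda$ does not vanish near the central torus. By \eqref{eq:kappa}, $\alpha_1$ is $\T^m$-invariant, and so is $\xi$. Hence $v_1$ is constant on the central torus. On this torus $\xi$ is a constant vector field, so $\xi(\kappa_1)$ has mean zero. Therefore $v_1$ is the mean of $v_0$ and has the same sign as $v_0$. So $v_\lambda=(1-\lambda)v_0+\lambda v_1$ does not vanish.

The $\Gamma$-invariant vector field $W_\lambda=-(\kappa_1/v_\lambda)\,\xi$ satisfies
$$\cL_{W_\lambda}\omega^{(\lambda)}=d(\kappa_1t\,dt)=-\partial_\lambda\omega^{(\lambda)}.$$
It is tangent to the compact central torus, so its flow is defined nearby up to time $1$. The flow preserves $t$, $p$ and $q$, and hence the sheaf of invariant functions. We may thus assume that $\kappa=\kappa_0$ in \eqref{eq:step1}.

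\emph{Step 4: removing $\kappa_0$.} On the space of the variables $w=(\theta',p',z)$ consider the symplectic form $\omega'=\sum_{i\ge2}dp_i\wedge d\theta_i+\omega_0$. Let $K$ be the $\omega'$-Hamiltonian vector field of $\kappa_0$, with flow $\phi_s$. Define
$$\Psi(\theta_1,t,w)=(\theta_1,t,\phi_{-t}(w)).$$
This map is $\Gamma$-equivariant, is the identity on $Z$, and preserves $t$, $p'$ and $\kappa_0$. Moreover $\Psi^*\omega'=\omega'+dt\wedge d\kappa_0$. Hence
$$\Psi^*\omega=d(p_1\circ\Psi)\wedge d\theta_1+\omega'.$$

We must check that $\Psi$ preserves the sheaf of invariant functions. By \eqref{eq:kappa}, the functions $b_j=K(q_j)=-Y_j(\kappa_0)$ are invariant. For $j\in\cH$, the function $b_j$ vanishes where $x_j=y_j=0$. Lemma \ref{lem:inv}(1) then gives $|b_j|\le C|q_j|$. So a trajectory of $K$ which starts with $q_j\neq0$ for all $j\in\cH$ never meets a wall, and it stays in a single $\Omega_\epsilon$. Along it, $p'$ is constant and $q$ solves the closed system $\dot q_j=(b_j)_\epsilon(p',q)$. Therefore $q\circ\Psi$ is locally a function of $(t,p',q)$ on a dense open set. It follows that $\Psi$ preserves the foliation by the levels of $(t,p',q)$ on a dense open set, as required.

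\emph{Step 5: the fold.} We have reached $\omega=dp_1\wedge d\theta_1+\omega'$, with $p_1(t,p',z)$ invariant and $\Gamma$-invariant. Now $\omega^n$ is a non-zero constant multiple of $\partial_tp_1$ times the coordinate volume form, and it vanishes transversally on $\{t=0\}$. Hence $p_1=h(p',z)+t^2u$ with $u\neq0$. Both $h$ and $u$ are invariant and $\Gamma$-invariant, and $h(0)=0$. Changing the sign of $(\theta_1,p_1)$ if necessary, we have $u>0$. Taking $t\sqrt u$ as the new coordinate $t$ gives \eqref{eq:main} and leaves the expressions of $\partial_{\theta_i}$ and $Y_j$ unchanged.
\end{proof}

\section{Classification near singular orbits}

We now determine when two normal forms are equivalent. By a \emph{first integral on $Z$} we mean a local function on $Z$ killed by all the $X_j|_Z$. In the coordinates of Theorem \ref{thm:main}, the $X_j$ kill $t$, $p'$ and $q$, and they are independent on a dense subset of $Z$. So the first integrals on $Z$ are the invariant functions of $(\theta,p',z)$. These are exactly the restrictions to $Z$ of the first integrals on $M$.

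\begin{theorem}\label{thm:class}
Consider two systems as in Theorem \ref{thm:main}, with orbits $O$ and $\bar O$, linear models $N$ and $\bar N$, and functions $h$ and $\bar h$. The following are equivalent.
\begin{enumerate}
\item[(a)] The systems are equivalent near $O$ and $\bar O$.
\item[(b)] Some germ of diffeomorphism $\psi:(Z,O)\to(\bar Z,\bar O)$ preserves the restricted $2$-forms, the orientations of the null line bundles, and the first integrals on the folds.
\item[(c)] Some equivalence between $N$ and $\bar N$, near their central tori, maps the domain $\{p_1\ge h\}$ onto $\{\bar p_1\ge\bar h\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) implies (b) by restriction.

(b) implies (c). Let $\alpha$ be any closed $1$-form on $Z$, near $O$, which is positive on $L$. Let $N_\alpha$ be $Z\times\R$ with the symplectic form $i^*\omega+ds\wedge\alpha$ and the system of Lemma \ref{lem:desing}(a). Its first integrals are the functions whose restriction to each level of $s$ is a first integral on $Z$. The map $\psi\times\mathrm{id}$ is an equivalence from $N_{\psi^*\bar\alpha}$ to $\bar N_{\bar\alpha}$. So it suffices to find, for every $\alpha$, an equivalence $N_\alpha\to N$ which takes $\{s\ge0\}$ to $\{p_1\ge h\}$.

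On the cover write $\alpha=\alpha_1+d\kappa$, with $\alpha_1=\sum c_i\,d\theta_i$ and $\kappa$ a $\Gamma$-invariant function. Along the central torus, the positive generator $X_{t^2}$ of $L$ is the constant vector field
$$\ell=\partial_{\theta_1}-\sum_{i\ge2}\partial_{p_i}h(0)\,\partial_{\theta_i}.$$
The number $\alpha_1(\ell)$ is the mean of $\alpha(\ell)$, so it is positive. Hence the forms $i^*\omega+ds\wedge(\alpha-\lambda\,d\kappa)$, $\lambda\in[0,1]$, are all symplectic near $O$. Moser's vector field for this path is $\kappa$ times the Hamiltonian vector field of $s$. It is tangent to $L$ on each level of $s$, so its flow preserves $O$, $s$ and the sheaf of first integrals. We may therefore assume $\alpha=\alpha_1$.

With $c'=(c_2,\dots,c_m)$, the $\Gamma$-equivariant map
$$(\theta,p',z,s)\longmapsto\big(\theta;\ h(p',z)+c_1s,\ p'+c's;\ z\big)$$
pulls the symplectic form of $N$ back to $i^*\omega+ds\wedge\alpha_1$. It intertwines the fields $\partial_{\theta_i}$ and $Y_j$. It pulls $p_1-h$ back to $s$ times a function which equals $\alpha_1(\ell)>0$ along $O$. So it is the required equivalence.

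(c) implies (a). By Theorem \ref{thm:main}, the first system is the hypersurface
$$\{(t,e)\in\R\times N:\ t^2=(p_1-h)(e)\}$$
with the form and the foliation pulled back from $N$, and likewise for the second. If $\varphi$ is as in (c), then $(\bar p_1-\bar h)\circ\varphi=u\,(p_1-h)$ with $u>0$. The diffeomorphism $(t,e)\mapsto(t\sqrt{u(e)},\varphi(e))$ preserves the $2$-forms. It preserves the first integrals off the folds, and hence everywhere.
\end{proof}

We close with two remarks on the scope of these results.

\begin{itemize}
\item Theorem \ref{thm:class} shows that near a non-degenerate orbit the system is determined by its restriction to the fold. This is an integrable counterpart of the neighborhood theorem of \cite{CGW}. By \S\ref{ex:cusp}, both this statement and the existence of an unfolding fail for degenerate orbits.

\item If $Z$ is not co-orientable along a singular orbit, Theorem \ref{thm:main} applies on a double cover, but we do not normalize the deck involution. We also do not treat singular orbits of forms which degenerate to higher order. For regular orbits, Theorem \ref{thm:aa} has neither restriction.
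\end{itemize}

\end{document}
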